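# The derivative expansion to all orders, and its resummation at arbitrary slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** The derivative expansion (DE) corrects the proximity force approximation by local terms in the derivatives of the gap between two surfaces. Its general derivation is formal, assumes analytic form factors, and applies to small slopes. We remove these limitations for a plane facing a smooth periodic surface. The setting includes electrostatic and screened interactions, and the Casimir pressure for Dirichlet, Neumann and perfectly conducting mirrors at any temperature. We prove the expansion to all orders, including the nonlocal terms that arise when the form factors are not analytic, and show that it can diverge factorially. We then prove that, mode by mode, it is a Stieltjes series. Its Padé approximants give upper and lower bounds which, for analytic surfaces, converge to the exact interaction at every slope. The regularity needed for this reconstruction is exactly quasi-analyticity.

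## I. Introduction

The proximity force approximation (PFA) estimates the interaction between two close surfaces by treating each element of the gap as a pair of parallel plates [1]. For a plane facing the surface $z=\psi(\mathbf x_\parallel)$, it is the first term of the derivative expansion (DE) [2,3],

$$
\int d^2\mathbf x_\parallel\,\big[V(\psi)+Z(\psi)|\nabla\psi|^2+\dots\big]. \tag{1}
$$

Fosco, Lombardo and Mazzitelli derived (1) for a general functional by resumming the perturbative series about parallel plates [4]. Their argument is formal and gives no error estimate. It also assumes form factors that are analytic at zero momentum.

That assumption fails for Neumann and perfectly conducting mirrors [5–7]. Fosco and Mazzitelli recently traced the Neumann failure to the massless mode of the gap, and obtained the leading nonlocal term by an effective-theory argument [8]. Finite-order error estimates are known for related long-wave expansions in fluid mechanics [9]. Padé approximants have been used as interpolations, without a proof of convergence, for the sphere–plane force [3] and for diffusion in channels [10]. In the latter case, successive truncations were observed numerically to lie on alternate sides of the answer.

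Our aim is to determine what the whole series says about the exact interaction. For the profile $\psi(\epsilon\mathbf x_\parallel)$ we prove four results which, to our knowledge, are new.

1. For electrostatic, screened and Dirichlet Casimir interactions, the local DE holds to all orders with an error bound, Eq. (13). For analytic profiles, optimal truncation leaves an error $O(e^{-c/\epsilon})$.
2. For Neumann and conducting mirrors, the pressure has a complete asymptotic expansion with explicit nonlocal terms, Eqs. (30) and (31).
3. In all these cases each mode is a Stieltjes function of $\epsilon^2$, Eq. (18). For analytic profiles, its expansion coefficients give two-sided bounds that converge to the exact result **for every $\epsilon$**, Eq. (24).
4. The factorial growth in the error bound is attained. The DE determines the exact energy throughout a regularity class if and only if the class is quasi-analytic.

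The projection and spectral methods we use come from the theory of composites [11]. Here the part of the contrast between two materials is played by $\epsilon^2$.

Section II derives the expansion, and Section III resums it and examines the limits of that resummation. Section IV treats specific interactions, including the nonlocal cases. We conclude in Section V.

## II. Derivation of the expansion to all orders

### A. A common setting

The plane is $z=0$ and the curved surface is $z=\psi(x)$, with $x=\epsilon\mathbf x_\parallel$. The function $\psi$ is smooth, positive and periodic in two dimensions, with minimum $a$ and maximum $h$. Brackets $\langle\cdot\rangle$ denote the average over a cell, and $\int_{\rm gap}=\langle\int_0^\psi dz\,\cdot\,\rangle$. The operator $K=(0,-i\partial_{x_1},-i\partial_{x_2})$ has the reciprocal lattice vectors $q$ as eigenvalues. We set $\hbar=c=k_B=1$.

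A mode of Euclidean momentum $p=(p_0,\mathbf p)$ is written as $e^{i(p_0x_0+\mathbf p\cdot\mathbf x_\parallel)}u(x,z)$, with $u$ periodic. We take $u$ to be an $r$-form in the three parallel directions, with $r=0,1,2$. Let

$$P(\xi)=\iota_\xi\,(\xi\wedge\,\cdot\,)/\xi^2$$

be the projector on forms transverse to $\xi$, with $P=1$ for $r=0$. For a real unit polarization $f=P(p)f$, define

$$
\sigma(p,\epsilon)=\inf_u Q[u],\qquad
Q[u]=\int_{\rm gap}\Big(|\partial_zu|^2+m^2|u|^2+|(p+\epsilon K)\wedge u|^2\Big). \tag{2}
$$

The infimum is over smooth fields satisfying

$$u|_{z=\psi}=0,\qquad P(p+\epsilon K)\,u|_{z=0}=f .$$

For $r\ge1$ we set $m=0$ and omit the null set of $p$ for which some $p+\epsilon q$ vanishes. The three cases are as follows.

- $r=0$ is a scalar field with Dirichlet conditions.
- $r=1$ is the Maxwell field in the gauge $A_z=0$, with a perfectly conducting curved surface. On the plane the potential is prescribed up to a gauge transformation.
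- $r=2$ is a Neumann scalar. If $w$ is the vector dual to $u$, then $(\partial_zw,-\operatorname{div}w)$ is the general conserved current with no flux through the curved surface. By Kelvin's principle, $\sigma$ is $p^2$ times the diagonal element of the Neumann Green function on the plane.

With $\kappa=\sqrt{p^2+m^2}$, we study

$$
F(\epsilon)=\int d\nu(p)\sum_f\big[\sigma(p,\epsilon)-\kappa\big], \tag{3}
$$

where the sum is over an orthonormal basis of polarizations.

For $r=0$, $\nu$ may be any positive measure of polynomial growth. A point mass at $p=0$ gives the electrostatic energy per unit area if $m=0$, and the Debye–Hückel interaction if $m>0$. The power spectrum of patch potentials on the plane gives their mean field energy.

For any $r$, the choices

$$
d\nu=\frac12\frac{d^3p}{(2\pi)^3},\qquad
d\nu=\frac T2\sum_{n\in\mathbb Z}\delta(p_0-2\pi nT)\,dp_0\frac{d^2\mathbf p}{(2\pi)^2}
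$$

give the mean attractive Casimir pressure on the plane, at zero temperature and at temperature $T$. Indeed, the normal stress there is $\frac12(\partial_z\phi)^2$, $\frac12F_{z\mu}F_{z\mu}$ or $-\frac12(\partial_\mu\phi)^2$ for $r=0,1,2$. Each mode contributes $-\sigma/2$ to it on the side of the gap and $-\kappa/2$ on the other side. We take this standard stress-tensor expression as the definition of the pressure.

Extended by zero, $u$ is a trial field for the half-space, whose minimizer $e^{-\kappa z}f$ has action $\kappa$. Likewise, the parallel-plate solution for the gap $a$ is a trial field for (2). Hence

$$
\kappa\le\sigma\le\kappa\coth a\kappa . \tag{4}
$$

### B. Norms that count derivatives

Let $M_0=M_1=1$, with $M_n/n!$ logarithmically convex. Then

$$\tbinom njM_jM_{n-j}\le M_n,\qquad M_{n+1}\ge(n+1)M_n .$$

We say that $\psi$ is of class $M$ if

$$
\sup|\nabla^{n+1}\psi|\le C^{n+1}M_n,\qquad n\ge0 . \tag{5}
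$$

Analytic profiles correspond to $M_n=n!$, and every smooth periodic profile belongs to some class. Such classes are stable under composition with analytic functions [12]. Thus any analytic function $g$ of $\psi$ and $\nabla\psi$ obeys $\sup|\nabla^ng|\le C_0^{n+1}M_n$ for some $C_0$.

Below, $C$ and $c$ denote positive constants that are independent of the order of the expansion, of the momentum and of $\epsilon$.

For a periodic function $X$ with values in a Hilbert space, let $\|X\|$ be its mean-square norm. With a large constant $H>\max(1,C_0)$, put

$$
|X|_l=\sup_{n\ge0}\frac{\|\nabla^nX\|}{H^{n+l}M_{n+l}},\qquad l\ge0 . \tag{6}
$$

We call $l$ the level. Note that $\|X\|\le H^lM_l|X|_l$ and $|X|_{l+1}\le|X|_l/(l+1)$. The following three properties hold uniformly in $l$.

**(i)** A Fourier multiplier bounded by $A|q|^j$ maps level $l$ to level $l+j$ with norm at most $A$. This follows from Parseval's identity.

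**(ii)** Multiplication by $g$ preserves the level, with norm at most $\sup|g|+C_0^2/(H-C_0)$. To see this, use Leibniz' rule and $\binom njM_jM_{n+l-j}\le M_{n+l}$. The term with $j\ge1$ derivatives on $g$ then contributes at most $C_0(C_0/H)^j$.

**(iii)** Let $g$ be a Hermitian matrix function with $0<c_1\le g\le c_2$, and let $\Gamma$ be an orthogonal projector commuting with $K$. For large $H$, (i) and (ii) show that $\Gamma(1-g/c_2)$ has norm at most $1-c_1/2c_2$. Therefore

$$
W=[1-\Gamma(1-g/c_2)]^{-1} \tag{7}
$$

has norm at most $2c_2/c_1$ on every level. The same bound controls $(\Gamma g\Gamma)^{-1}\Gamma=W\Gamma/c_2$, where the inverse is taken on the range of $\Gamma$.

### C. The expansion and its remainder

In this subsection we absorb $m$ into $p_0$ and allow $|\epsilon|\le1$.

Write $u=e^{-\kappa z}f-v$. In the half-space action the cross term vanishes, because $Pv=0$ on the plane. Above the curved surface $v=e^{-\kappa z}f$. This gives

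$$
\sigma-\kappa=\kappa\langle e^{-2\kappa\psi}\rangle+\inf_vQ[v],
\qquad v|_{z=\psi}=e^{-\kappa\psi}f,\quad Pv|_{z=0}=0 . \tag{8}
$$

Now use $\zeta=z/\psi\in[0,1]$ as a coordinate. Put $\xi=p+\epsilon K$ and $Y=(E,B)=(\partial_\zeta v,\ \xi\wedge v)$. Then

$$
Q[v]=\Big\langle\int_0^1\!d\zeta\,\Big[\psi^{-1}|E|^2+\psi\big|B-\epsilon\zeta\psi^{-1}(K\psi)\wedge E\big|^2\Big]\Big\rangle
\equiv(Y,\mathcal GY). \tag{9}
$$

The matrix $\mathcal G$ is a quadratic polynomial in $\epsilon$, and $c_1\le\mathcal G\le c_2$ uniformly.

Let $\Gamma$ be the orthogonal projector on the closure of the fields $Y$ that come from variations, for which $v|_{\zeta=1}=0$ and $Pv|_{\zeta=0}=0$. It is a Fourier multiplier $\Gamma(\xi)$, and we can compute it explicitly.

The variations are spanned by $v_n\sin n\pi\zeta$ with $n\ge1$, and by $(1-\zeta)v_0$ with $Pv_0=0$. Expand $E$ in cosines and $B$ in sines, and write $e=\xi\wedge$ and $e^*=\iota_\xi$. Using $ee^*e=\xi^2e$, the block of $\Gamma$ for $n\ge1$ is

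$$
\begin{pmatrix}1&0\\0&0\end{pmatrix}
+\frac1{n^2\pi^2+\xi^2}\begin{pmatrix}-e^*e&n\pi e^*\\ n\pi e&ee^*\end{pmatrix}. \tag{10}
$$

The block for $n=0$ acts on $E$ alone and equals $1-P(\xi)$. It vanishes for $r=0$, and for $r\ge1$ it is the only block that is singular at $\xi=0$. Accordingly, set

$$\omega=1\quad(r=0),\qquad \omega=1+|p|^{-1}\quad(r\ge1).$$

The symbol $\Gamma(\xi)$ is holomorphic and uniformly bounded in a complex ball of radius $c/\omega$ about $p$.

Let $Y_0$ be the field obtained from $v=\zeta e^{-\kappa\psi}f$. The minimizer is characterized by $(1-\Gamma)(Y-Y_0)=0$ and $\Gamma\mathcal GY=0$. The solution is $Y=W(1-\Gamma)Y_0$, with $g=\mathcal G$ in (7). We thus have the exact formula

$$
\sigma-\kappa=\kappa\langle e^{-2\kappa\psi}\rangle+\big(\mathcal GY_0,\ W(1-\Gamma)Y_0\big). \tag{11}
$$

It remains to expand (11). Call a family of operators $A(\epsilon)$ *regular* if there are $\epsilon$-independent operators $A_j$ with the following property. For all $j,l\ge0$, both $A_j$ and

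$$A^{[j]}=\epsilon^{-j}\Big(A-\sum_{i<j}\epsilon^iA_i\Big)$$

map level $l$ to level $l+j$ with norm at most $C^{j+1}\omega^j$.

By (ii), $\mathcal G$ is regular. For $\Gamma(p+\epsilon q)$, Cauchy's estimates bound the $j$th Taylor coefficient by $C^{j+1}(\omega|q|)^j$. They give the same bound for $\Gamma^{[j]}$ when $\omega|\epsilon q|\le c/2$. For larger $|\epsilon q|$, that bound follows from $\|\Gamma\|\le1$ and the bounds on the subtracted terms. By (i), $\Gamma$ is regular.

Products of regular families are regular, because

$$(AA')^{[N]}=\sum_{j<N}A_jA'^{[N-j]}+A^{[N]}A' .$$

For the inverse $W=A^{-1}$ in (7), both $W$ and $W_0=A_0^{-1}$ are bounded by (iii). Moreover,

$$
W_n=-W_0\sum_{j=1}^nA_jW_{n-j},\qquad
W^{[N]}=-W\sum_{j=1}^NA^{[j]}W_{N-j}.
$$

Induction gives geometric bounds for these operators, so $W$ is regular.

Finally, write $e^{-\kappa\psi}=e^{-\kappa h}e^{\kappa(h-\psi)}$. By (ii), for large $H$ its multiplier norm is at most $e^{-3a\kappa/4}$. The field $Y_0$ is affine in $\epsilon$, and its two coefficients have level-zero norm at most $C(1+\kappa)e^{-3a\kappa/4}$. Inserting these estimates in (11) yields

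$$
\Big|\sigma-\kappa-\sum_{n<N}\epsilon^n\sigma_n(p)\Big|\le C^{N+1}M_N\,(\omega|\epsilon|)^N e^{-a\kappa}, \tag{12}
$$

with $|\sigma_n|\le C^{n+1}M_n\omega^ne^{-a\kappa}$.

The coefficients are local. At $\epsilon=0$ every operator in (11) acts pointwise in $x$, and each power of $\epsilon$ brings exactly one derivative. Hence $\sigma_n$ is the average of a polynomial in the derivatives of $\psi$, with $n$ derivatives in total and coefficients depending on $\psi$ and $p$. The replacement $u\to\bar u$ shows that $\sigma$ is even in $\epsilon$, so the odd coefficients vanish.

For $r=0$ we have $\omega=1$, and (12) can be integrated over $p$. This proves the first result:

$$
\boxed{\ \Big|F(\epsilon)-\sum_{j<N}\epsilon^{2j}F_{2j}\Big|\le C^{2N+1}M_{2N}\,\epsilon^{2N},\qquad F_{2j}=\int d\nu\,\sigma_{2j}\ } \tag{13}
$$

for all $N$ and $0<\epsilon\le1$. The amplitude of the corrugation need not be small. For analytic $\psi$, taking $2N\simeq1/(C\epsilon)$ gives an error $O(e^{-c/\epsilon})$.

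## III. Resummation of the expansion

### A. Recursion for the coefficients

We now count the parallel momentum as one more derivative. Set $p=\epsilon k$ and $t=\epsilon^2$, and keep $k$ and $m$ fixed. For the capacitor and the Debye–Hückel problem $k=0$, so nothing changes.

With $\mathsf d=(k+K)\wedge$, the action becomes $Q=\mathcal A+t\mathcal B$, where

$$
\mathcal A(u)=\int_{\rm gap}\big(|\partial_zu|^2+m^2|u|^2\big),\qquad
\mathcal B(u)=\int_{\rm gap}|\mathsf du|^2 .
$$

We use the same letters for the associated Hermitian forms. The boundary conditions involve $P=P(k+K)$ and are independent of $t$.

Starting from $u_{-1}=0$, define $u_n$ by

$$
(\partial_z^2-m^2)u_n=\mathsf d^*\mathsf d\,u_{n-1},\qquad u_n|_{z=\psi}=0,
$$
$$
Pu_n|_{z=0}=\delta_{n0}f,\qquad (1-P)\partial_zu_n|_{z=0}=0 . \tag{14}
$$

These equations have an explicit solution. Put

$$
y_n=\delta_{n0}f\cosh mz+\int_0^z\frac{\sinh m(z-z')}{m}\,\mathsf d^*\mathsf d\,u_{n-1}(z')\,dz',
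$$

$$
g_n=\frac{y_n|_{z=\psi}}{\cosh m\psi},\qquad w=\frac{\tanh m\psi}{m},
$$

with the obvious limits for $m=0$. Then

$$
u_n=y_n-(g_n+w\beta_n)\cosh mz+\beta_n\frac{\sinh mz}{m},\qquad
\beta_n=-(PwP)^{-1}Pg_n . \tag{15}
$$

For $r=0$ every step is local, since $(PwP)^{-1}=1/w$. For $r\ge1$ all the nonlocality lies in $(PwP)^{-1}$, an operator on the plane.

Integration by parts in (14) gives, for every variation $v$,

$$
\mathcal A(v,u_n)=-\mathcal B(v,u_{n-1}). \tag{16}
$$

To estimate $u_n$, expand it in powers of $z$ and define

$$\Big\|\sum_jz^ju^{(j)}\Big\|_l=\sum_j(h+1)^j|u^{(j)}|_l .$$

Evaluation at $z=\psi$ is bounded in this norm by (ii), and $(PwP)^{-1}P$ is bounded by (iii). The integral in $y_n$ is bounded term by term.

Only $\mathsf d$ and $\mathsf d^*$ raise the level. Each maps level $l-1$ to level $l$ with norm at most $1+|k|/l$. Therefore

$$
\|u_n\|_{2n}\le C^{n+1}\Pi_{2n},\qquad
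\Pi_n=\prod_{l=1}^n\Big(1+\frac{|k|}l\Big). \tag{17}
$$

We shall use both $\Pi_n\le(1+|k|)^n$ and $\Pi_n\le2^{n+|k|+1}$. The second bound follows from $\sum_n\Pi_n2^{-n}=2^{|k|+1}$.

### B. The Stieltjes representation

Complete the space of variations in the scalar product $\mathcal A+\mathcal B$. On this space $\mathcal B$ is represented by an operator $\mathsf B$ with $0\le\mathsf B\le1$.

The Poincaré inequality in $z$ shows that $\mathcal A(v)=0$ implies $v=0$. Hence $1-\mathsf B$ is injective, and $\mathsf S=\mathsf B(1-\mathsf B)^{-1}$ is self-adjoint and nonnegative. For $n\ge1$ the field $u_n$ is itself a variation, and (16) reads $u_{n+1}=-\mathsf Su_n$.

Set $c_0=\mathcal A(u_0)$ and $\mu_0=\mathcal B(u_0)$. Using (16) for $n=0$ and $n=1$,

$$
Q[u_0+v]=c_0+t\mu_0-2t\operatorname{Re}\mathcal A(v,u_1)+\mathcal A(v)+t\mathcal B(v).
$$

Minimizing over $v$ gives

$$
\sigma=c_0+t\mu_0-t^2\int_0^\infty\frac{d\tilde\mu(s)}{1+ts},
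$$

where $\tilde\mu$ is the spectral measure of $\mathsf S$ in the vector $(1-\mathsf B)^{1/2}u_1$.

Since $u_0$ minimizes $\mathcal A$, we have $\sigma\ge c_0$ for all $t>0$. Letting $t\to\infty$ gives $\int d\tilde\mu/s\le\mu_0$. We may therefore define a positive measure $\mu$ of total mass $\mu_0$ by setting $d\mu=d\tilde\mu/s$ on $s>0$ and placing the remaining mass at $s=0$. The result is

$$
\boxed{\ \sigma(\epsilon k,\epsilon)=c_0(k)+t\int_0^\infty\frac{d\mu(s)}{1+ts}\qquad\text{for all }t=\epsilon^2>0 .\ } \tag{18}
$$

The expansion coefficients of $\sigma\sim\sum c_nt^n$ are $c_{n+1}=(-1)^n\mu_n$, where $\mu_n=\int s^nd\mu$. The relation $u_{n+1}=-\mathsf Su_n$ shows that they are integrals of squares:

$$
\mu_{2n}=\mathcal B(u_n),\qquad \mu_{2n-1}=\mathcal A(u_n). \tag{19}
$$

By (17),

$$
\mu_{n-1}\le C^n\,\Pi_n^2M_n^2,\qquad n\ge1 . \tag{20}
$$

The remainder is known exactly. For $N\ge1$,

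$$
\sigma-\sum_{n<N}c_nt^n=(-1)^{N-1}t^N\int\frac{s^{N-1}\,d\mu(s)}{1+ts}. \tag{21}
$$

Thus, for every smooth profile and every slope, the partial sums are alternately lower and upper bounds. The error never exceeds the first omitted term.

For $r=0$ the $c_n$ contain only the data of the ordinary DE. Setting $p=\epsilon k$ in (12) shows that $c_n(k)$ is the coefficient of $\epsilon^{2n}$ in $\kappa+\sum_{j\le n}\epsilon^{2j}\sigma_{2j}(\epsilon k)$.

### C. Convergent bounds at any slope

Let $\varphi(s)$ range over real polynomials of degree less than $N$, and define

$$
\sigma_N^-=c_0+t\sup_\varphi\int\big[2\varphi-(1+ts)\varphi^2\big]d\mu,
$$
$$
\sigma_N^+=c_0+t\mu_0-t^2\sup_\varphi\int s\big[2\varphi-(1+ts)\varphi^2\big]d\mu . \tag{22}
$$

These are finite quadratic problems involving only $c_0,\dots,c_{2N+1}$. They are the variational forms of the $[N-1/N]$ and $[N/N]$ Padé approximants to the integral in (18) [13].

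With $\Phi=1-(1+ts)\varphi$, completing the square gives

$$
\sigma-\sigma_N^-=t\inf_\Phi\int\frac{\Phi^2\,d\mu}{1+ts},\qquad
\sigma_N^+-\sigma=t\inf_\Phi\int\frac{ts\,\Phi^2\,d\mu}{1+ts}.
$$

Here $\Phi$ is any polynomial of degree at most $N$ with $\Phi(-1/t)=1$. It follows that $\sigma_N^-$ increases with $N$, that $\sigma_N^+$ decreases, and that

$$
\sigma_N^-\le\sigma\le\sigma_N^+,\qquad \sigma_N^+-\sigma_N^-\le t\int\Phi^2d\mu .
$$

Carleman's theorem states that both Padé sequences converge to the Stieltjes function, for all $t>0$, if $\sum\mu_n^{-1/2n}=\infty$ [13]. By (20), this holds if $\sum M_{n+1}^{-1/n}=\infty$.

That condition follows from $\sum M_n^{-1/n}=\infty$. Indeed, the terms with $M_{n+1}^{-1/(n+1)}<n^{-2}$ have a finite sum, and for the others the change of exponent costs at most a factor $e$. The divergence of $\sum M_n^{-1/n}$ is the Denjoy–Carleman criterion for quasi-analyticity [12]. So the bounds converge in every quasi-analytic class.

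For analytic profiles we can give a rate. By (20) there is a $b>0$, independent of $k$, such that

$$\int\cosh(\pi b\sqrt s)\,d\mu=\sum_n\frac{(\pi b)^{2n}\mu_n}{(2n)!}\le C\,4^{|k|}.$$

Choose $\Phi$ proportional to the polynomial

$$\operatorname{Re}\prod_{j=1}^{2N}\Big(1+\frac{ib\sqrt s}j\Big).$$

For $s\ge0$ its square is at most $\sinh(\pi b\sqrt s)/(\pi b\sqrt s)\le\cosh(\pi b\sqrt s)$. At $s=-1/t$ it equals

$$\tfrac12\prod_j(1+y/j)+\tfrac12\prod_j(1-y/j),\qquad y=b/\epsilon .$$

This value is at least one, and is asymptotic to $(2N)^y/2\Gamma(1+y)$ for large $N$. Hence

$$
\sigma_N^+-\sigma_N^-\le C_\epsilon\,4^{|k|}N^{-2b/\epsilon}. \tag{23}
$$

The same exponential moment proves Borel summability. The transform

$$\sum_n\frac{(-1)^n\mu_n\tau^{2n}}{(2n)!}=\int\cos(\tau\sqrt s)\,d\mu$$

is analytic and bounded in a strip around the real axis. Replacing $\tau$ by $\epsilon\tau$ and integrating against $e^{-\tau}d\tau$ on $(0,\infty)$ returns the integral in (18).

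To pass from modes to $F$, use (4). Replace $\sigma$ in (3) by $\max(\sigma_N^-,\kappa)$ or by $\min(\sigma_N^+,\kappa\coth a\kappa)$, and call the results $F_N^-$ and $F_N^+$. Dominated convergence gives, for every quasi-analytic profile,

$$
\boxed{\ F_N^-\nearrow F(\epsilon),\qquad F_N^+\searrow F(\epsilon)\qquad\text{for every }\epsilon>0\text{ and }r=0,1,2 .\ } \tag{24}
$$

For analytic profiles, split the integral at $|p|=c'\log N$ with $c'$ small. Use (23) inside this ball and (4) outside. This gives $F_N^+-F_N^-=O(N^{-\gamma})$ for some $\gamma=\gamma(\psi,\epsilon)>0$.

### D. Limits of the resummation

We now show that neither the factorial in (13) nor the quasi-analyticity in (24) can be removed. Take $r=0$, $m=0$ and $\psi=1+\lambda\eta$, and let $\Lambda(\xi)=|\xi|\coth|\xi|$. Second-order boundary perturbation theory gives

$$
\sigma=\Lambda(p)-\frac{p^2}{\sinh^2|p|}\Big[\lambda\langle\eta\rangle-\lambda^2\sum_q|\hat\eta_q|^2\Lambda(p+\epsilon q)\Big]+O(\lambda^3). \tag{25}
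$$

**Factorial divergence.** Choose $\eta=\sum_{n\ge1}e^{-n}\cos nx_1$ and $|\lambda|\le1$.

Formula (11) is analytic in $\lambda$. The estimates leading to (13) persist in a complex neighbourhood $U$ of $[-1,1]$, since the strict inequalities used there survive small perturbations. Thus $F_{2j}(\lambda)$ is holomorphic in $U$ and bounded by $C^{2j+1}(2j)!$. Cauchy's formula allows us to compare its Taylor coefficients with (25).

The coefficient of $\lambda^2$ in $F_{2j}$ is $\gamma_j\sum_q|\hat\eta_q|^2|q|^{2j}$, where

$$
G(\xi)=\int d\nu\,\frac{p^2}{\sinh^2|p|}\Lambda(p+\xi)=\sum_j\gamma_j|\xi|^{2j}.
$$

The single term $|q|=2j$ shows that the sum over $q$ is at least $\frac14e^{-4j}(2j)!$.

The function $G$ is not entire in the variable $\xi=|\xi|$. For the capacitor it is proportional to $\xi\coth\xi$. For the Dirichlet pressure at $T=0$, the angular integration gives

$$
\frac{d}{d\xi}\big[\xi G(\xi)\big]=\frac1{8\pi^2}\int_{-\infty}^\infty\frac{s^3(s+\xi)^2\coth(s+\xi)}{\sinh^2s}\,ds .
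$$

Continuing past $\operatorname{Im}\xi=\pi$ adds a nonzero multiple of $(i\pi-\xi)^3/\sinh^2\xi$, which has a double pole at $2\pi i$. The remaining integral stays bounded as $\xi\to2\pi i$ from below, as a small shift of its contour shows. In both cases, therefore, $\limsup|\gamma_j|^{1/2j}>0$.

We finish with a potential-theoretic argument of the kind used in [14]. The functions $(2j)^{-1}\log\big(|F_{2j}(\lambda)|/(2j)!\big)$ are subharmonic and uniformly bounded above in $U$. Suppose that they tended to $-\infty$ on a subset of $[-1,1]$ of positive length. By Egorov's theorem they would do so uniformly on a compact subset of positive length.

The two-constants theorem would then give locally uniform convergence to $-\infty$ in $U$. By Cauchy's estimate, this contradicts the growth of the $\lambda^2$ coefficient. Hence, for the capacitor and for the Dirichlet pressure at $T=0$,

$$
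0<\limsup_{j\to\infty}\Big(\frac{|F_{2j}|}{(2j)!}\Big)^{1/2j}<\infty
\qquad\text{for almost every }\lambda\in[-1,1]. \tag{26}
$$

For these analytic surfaces the DE diverges at every $\epsilon>0$, although the bounds (24) converge.

**Necessity of quasi-analyticity.** Suppose that $\sum M_n^{-1/n}<\infty$. The Denjoy–Carleman theorem then provides a nonzero bump $\eta_0(x_1)\ge0$ with arbitrarily small support and derivatives bounded by $C^{n+1}M_n$ [12]. After convolution with a smooth bump it satisfies (5).

Take for $\eta$ the periodic extension of $\eta_0(x_1)+\eta_0(x_1-s)$. As long as the bumps are disjoint, locality makes every DE coefficient independent of $s$.

The exact electrostatic energy does depend on $s$. By (25), its $\lambda^2$ term depends on $s$ through

$$2\sum_q|\hat\eta_{0,q}|^2\Lambda(\epsilon q)\cos qs .$$

This is the convolution of the nonnegative autocorrelation of $\eta_0$ with the periodized kernel of $\Lambda(\epsilon q)$. Away from the origin, that kernel is a negative multiple of $\sinh^{-2}(\pi x_1/2\epsilon)$, which is strictly concave. The expression is therefore strictly concave in $s$ while the bumps are disjoint, and it is not constant.

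For small $\lambda$ we obtain two profiles of class $M$ with identical derivative expansions and different energies. No summation method can then recover the energy. Together with (24), this proves that **the DE determines the electrostatic energy for all profiles of class $M$ if and only if $\sum M_n^{-1/n}=\infty$.**

## IV. Applications

### A. Electrostatic and screened interactions

For a potential difference $V_0$, the energy per unit area is $\frac12\varepsilon_0V_0^2\,\sigma(0,\epsilon)$. With $\chi=\nabla^2(1/\psi)$, the recursion gives

$$u_0=1-z/\psi,\qquad u_1=\chi\,z(z^2-\psi^2)/6 .$$

Equation (19) then supplies the DE through sixth order:

$$
c_0=\Big\langle\frac1\psi\Big\rangle,\qquad
\mu_0=\frac13\Big\langle\frac{|\nabla\psi|^2}\psi\Big\rangle,\qquad
\mu_1=\frac1{45}\langle\psi^5\chi^2\rangle,
$$
$$
\mu_2=\frac1{36}\Big\langle\frac{\psi^7}7|\nabla\chi|^2-\frac{2\psi^5}5\nabla\chi\cdot\nabla(\psi^2\chi)+\frac{\psi^3}3|\nabla(\psi^2\chi)|^2\Big\rangle . \tag{27}
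$$

The first two coefficients agree with [4]. For any nonconstant smooth profile and any slope, the first pair of bounds is

$$
c_0+\frac{t\mu_0^2}{\mu_0+t\mu_1}\ \le\ \sigma\ \le\ c_0+t\mu_0-\frac{t^2\mu_1^2}{\mu_1+t\mu_2}. \tag{28}
$$

With screening, $u_0=\sinh m(\psi-z)/\sinh m\psi$, and

$$
c_0=\langle m\coth m\psi\rangle,\qquad
\mu_0=\Big\langle\frac{m(\sinh2m\psi-2m\psi)}{4\sinh^4m\psi}\,|\nabla\psi|^2\Big\rangle .
$$

Equations (21) and (24) extend this to all orders, and to arbitrary slope, for linearized double-layer interactions.

### B. Dirichlet boundary conditions

As a check of (13), we recover the known second-order Casimir coefficient. For $r=0$, the formal solution at fixed $p$ is

$$u=\cosh\kappa z-S(z,p+\epsilon K)\,\varrho(x),\qquad S(z,\xi)=\frac{\sinh z|\xi|}{|\xi|},$$

and $\sigma=\langle\varrho\rangle$. Impose $u=0$ at $z=\psi$ order by order. The leading term is $\varrho_0=\kappa\coth\kappa\psi=\partial_\psi\log S(\psi,p)$. At second order, an integration by parts gives

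$$
\sigma_2=-\frac12\Big\langle\frac{\partial\varrho_0}{\partial\psi}\,\frac{\partial^2\varrho_0}{\partial p_i\partial p_j}\,\partial_i\psi\,\partial_j\psi\Big\rangle . \tag{29}
$$

At $T=0$ we use

$$\int_0^\infty\frac{s^3\,(s^2\coth s)''}{\sinh^2s}\,ds=\frac{\pi^4}{30}$$

to find

$$
F=\frac{\pi^2}{480}\Big\langle\frac1{\psi^4}\Big(1+\frac23\epsilon^2|\nabla\psi|^2\Big)\Big\rangle+O(\epsilon^4).
$$

This is the coefficient $2/3$ of [2]. The nonanalytic fifth-order term in the Dirichlet energy is independent of the separation [5]. Equation (13) shows that the pressure contains no such term at any order.

### C. Neumann and conducting mirrors

For $r=1,2$, the factor $\omega^N$ in (12) is not integrable at $p=0$ once $N$ is large. This is the failure of the analyticity assumption of [4].

Nonzero Matsubara frequencies have bounded $\omega$ and remain local to all orders. We need only consider

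$$I(\epsilon)=\int d^Dp\,\sum_f(\sigma-|p|),$$

with $D=3$ at $T=0$, and $D=2$ for the zero Matsubara frequency.

We use a separation into regions [15], with errors controlled by the preceding sections. Split the integral at $|p|=\delta=\alpha\sqrt\epsilon$, where $1\le\alpha\le2$. Outside this ball use (12), with error $O(\epsilon^{N/2})$. Inside use (20) and (21), with error $O((\epsilon+\delta)^{2N})$. To any prescribed power of $\epsilon$, we obtain

$$
I\simeq\sum_j\epsilon^{2j}\!\int_{|p|>\delta}\!d^Dp\sum_f\sigma_{2j}
+\sum_n\epsilon^{D+2n}\!\int_{|k|<\delta/\epsilon}\!d^Dk\sum_fc_n
-\int_{|p|<\delta}\!d^Dp\sum_f|p| ,
$$

where the sums over $j$ and $n$ are finite.

*The outer integrals.* Write $p=\rho\theta$ with $|\theta|=1$. The blocks (10) are analytic at $p=0$, and $P$ is homogeneous of degree zero. So $\rho^j\Gamma_j$ and $W_0$ are smooth in $\rho\ge0$, and therefore so is $\rho^n\sigma_n$. Each outer integral has an asymptotic expansion consisting of a constant, a multiple of $\log\delta$, and nonzero integer powers of $\delta$.

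*The inner integrals.* Write $k=\theta/\tau$. The operators $P(\theta+\tau K)$ and $\tau\mathsf d$ are regular families in $\tau$, uniformly in $\theta$. By (iii) and the inversion argument of Section II.C, so is $(P\psi P)^{-1}P$.

Equations (15) and (19) then give an asymptotic expansion of $\tau^{2n}c_n$ in powers of $\tau$. Only even powers occur, since complex conjugation gives $c_n(-k)=c_n(k)$. Each inner integral is thus a constant plus nonzero integer powers of $\delta/\epsilon$, plus a multiple of $\log(\delta/\epsilon)$. The logarithm requires a term of degree $-D$ in $c_n$, and so it is absent for $D=3$.

*Matching.* The total is independent of $\alpha$, and asymptotic expansions in powers and logarithms are unique. Hence all terms with a nonzero power of $\alpha$ cancel. The coefficients of $\log\alpha$ cancel as well, so the logarithms combine into $\log(1/\epsilon)$.

Let $\operatorname{fp}$ denote the constant term in the cutoff expansion of an integral, and put $F_{2j}=\operatorname{fp}\int d\nu\sum_f\sigma_{2j}$. These coefficients are local. We have proved that, for every smooth periodic profile at $T=0$,

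$$
\boxed{\ F\sim\sum_{j\ge0}\epsilon^{2j}F_{2j}+\sum_{n\ge0}\epsilon^{2n+3}G_n,\qquad
G_n=\frac12\operatorname{fp}\!\int\frac{d^3k}{(2\pi)^3}\sum_fc_n(k)\ } \tag{30}
$$

with no logarithms at any order. At fixed $T>0$,

$$
\boxed{\ F\sim\sum_{j\ge0}\epsilon^{2j}F_{2j}+\sum_{n\ge0}\epsilon^{2n+2}\Big[G_n^T+\ell_n\log\frac1\epsilon\Big].\ } \tag{31}
$$

Here $G_n^T$ and $\ell_n$ are the constant and logarithmic coefficients of $\frac T2\int\frac{d^2k}{(2\pi)^2}\sum_fc_n$ at $k_0=0$.

The leading terms can be compared with the literature. They follow from $c_0=(f,(P\psi P)^{-1}f)$.

For $\psi=\bar\psi+\eta$ with $\langle\eta\rangle=0$, the quadratic part of $\sum_fc_0$ is

$$\bar\psi^{-3}\sum_q|\hat\eta_q|^2\operatorname{tr}\big[P(k)P(k+q)\big].$$

The trace is $\cos^2\vartheta$ for Neumann mirrors and $1+\cos^2\vartheta$ for conductors, where $\vartheta$ is the angle between $k$ and $k+q$. Since $\operatorname{fp}\int d^3k\,(2\pi)^{-3}\cos^2\vartheta=|q|^3/32$, both cases give

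$$
G_0=\frac1{64\bar\psi^3}\sum_q|q|^3|\hat\eta_q|^2+O(\eta^3).
$$

For the logarithm, write

$$c_0=\langle1/\psi\rangle-\min_{Pv=v}\langle\psi|v-f/\psi|^2\rangle .$$

At large $k$ with $k_0=0$, the term of degree $-2$ in $\sum_fc_0$ is $-\langle|\nabla_\perp\psi|^2/\psi^3\rangle/k^2$, where $\nabla_\perp$ is the derivative perpendicular to $k$. Therefore

$$
\ell_0=-\frac T{8\pi}\Big\langle\frac{|\nabla\psi|^2}{\psi^3}\Big\rangle .
$$

At quadratic order in $\eta$, both expressions agree with the derivative with respect to the separation of the Neumann energies in [8]. Equations (30) and (31) supply all subsequent terms, at arbitrary amplitude and for both kinds of mirror.

## V. Conclusions

For a plane facing a smooth periodic surface, we have proved the DE to all orders for electrostatic, screened and Dirichlet Casimir interactions. For Neumann and conducting mirrors we have obtained the complete expansion that replaces it.

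The series can diverge factorially even for analytic surfaces. Nevertheless, its mode coefficients are the moments of a positive measure. They give upper and lower bounds at every slope, and these bounds converge for every quasi-analytic profile. In this sense the DE determines the exact interaction.

The results have two restrictions. First, they concern linear fields, ideal boundaries and periodic graphs. They do not cover the arbitrary functional considered formally in [4], nor dispersive media, nonlinear screening or compact bodies. Second, for the Casimir pressure the resummation is performed before the momentum integration. Whether the integrated Dirichlet coefficients $F_{2j}$ alone determine the pressure remains open.
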